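\documentclass[a4paper,11pt]{amsart}

\usepackage{mathptmx}
\usepackage{amsthm,amssymb,amsmath,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dV}{\,\mathrm{dV}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cinf}{C^\infty}
\newcommand{\DD}{C^\infty_\mathrm{c}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\GHS}{\mathsf{GlobHypSpin}}
\newcommand{\Aferm}{\mathfrak{A}_\mathrm{ferm}}
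\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\title[Fermionic Quantization of Natural Field Equations]{Fermionic Quantization of Natural Field Equations on Lorentzian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which generally covariant Green-hyperbolic operators, of any order and in any dimension $m\ge3$, give rise to a fermionic locally covariant quantum field theory.
This happens precisely if, on Minkowski space, the operator and its anticommutator are equivalent to those of finitely many Dirac fields.
In particular, no coupling to curvature makes higher spin possible.
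\end{abstract}

\maketitle

\section{Introduction}

A linear field equation can be quantized by canonical anti-commutation relations once its solutions carry a suitable positive definite scalar product.
B\"ar and Ginoux \cite[Thm.~3.20]{BG} obtain in this way a locally covariant quantum field theory in the sense of \cite{BFV} for Green-hyperbolic operators which are formally self-adjoint, of first order and of definite type.
The Dirac operator has these properties, while the Buchdahl and Rarita-Schwinger operators do not.
We consider natural operators, that is, operators built from the metric and the spin structure alone.
For these we replace all three hypotheses by one condition which is necessary and sufficient.

Positivity of the anticommutator appears as an assumption in the later frameworks of Hack and Schenkel \cite{HS} and of Fewster \cite{F}.
The difficulty is to decide when it holds.
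Particular higher spin equations have long been known to conflict with positivity or causality, see e.g.\ \cite{VZ}.
M\"uhlhoff \cite{Mue} found that the Lagrangian product for the Buchdahl equations is not positive and asked which higher spin equations admit a CAR-quantization.
The closest earlier result is due to Hack and Makedonski \cite{HM}.
In dimension four they rule out an explicit family of formally self-adjoint first order equations of spin $\frac32$ with curvature couplings, and they expect the same for all first order equations on vector-spinors.
They also observe that positivity passes from Minkowski space to topologically trivial spacetimes by the deformation argument of \cite{FNW}.

Our main result is Theorem~\ref{thm:main}.
It applies to a natural Green-hyperbolic operator of any order, on any spinor-tensor bundle, in any dimension $m\ge3$, together with any covariant and causal Hermitian form on its solutions.
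No Lagrangian is needed.
If the form is positive definite on Minkowski space, then it is so on every globally hyperbolic spin spacetime, whatever its topology, and one obtains a fermionic locally covariant quantum field theory.
This happens if and only if the operator and the form are equivalent, on Minkowski space, to a finite sum of Dirac operators with real masses.
Theorem~\ref{thm:semi} shows that additional constraints on the field do not help: a semi-definite form, too, describes only spin $\frac12$.
This answers the fermionic part of M\"uhlhoff's question for all natural equations.

To bound the spin we narrow the light cones of Minkowski space in a small region.
Causality and positivity give an inequality for the derivative of the scattering operator.
The inequality forces a certain polynomial to be constant, and for higher spin this contradicts Lorentz covariance.
Several ideas here come from physics.
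Weinberg and Witten \cite{WW} bound the helicity of massless particles using the covariance of the stress tensor; related identities for massive particles are known as angular conditions \cite{CJ}.
Our inequality is a one-particle relative of the averaged null energy condition as derived in \cite{FLPW,HKT}.
Positivity of time delays is used in \cite{CEMZ,AKT} to exclude massive particles of spin greater than two in the eikonal approximation to dynamical gravity; that argument does not exclude spin $\frac32$.
In contrast to the spin-statistics theorem of \cite{V}, we make no assumption on states or representations.

\section{Natural field equations}

\subsection{Green's operators}

We use the conventions of \cite{BG}.
Spacetimes have dimension $m\ge3$ and signature $(-+\cdots+)$, bundles are complex, and sesquilinear forms are linear in the first argument.
A subset is \emph{causally convex} if it contains every causal curve whose endpoints lie in it.
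By \cite{BS,BS2}, a globally hyperbolic spacetime $M$ has smooth spacelike Cauchy hypersurfaces, and each of them is the slice $\{t=0\}$ of a splitting $M=\R\times\Sigma$ with metric $-\beta dt^2+g_t$ all of whose slices are Cauchy hypersurfaces.

Let $P$ be a differential operator on a vector bundle $S$ over such an $M$.
\emph{Green's operators} for $P$ are linear maps $G_\pm:\DD(M,S)\to\Cinf(M,S)$ with $PG_\pm f=G_\pm Pf=f$ and $\supp(G_\pm f)\subset J_\pm(\supp f)$.
We put $G:=G_+-G_-$ and write $\SOL(M)$ for the space of smooth solutions of $P\psi=0$ with spacelike compact support.
The following facts are standard, compare \cite[Sec.~3.1]{BG} and \cite{B}.
We indicate the proof since we assume nothing about the dual operator.

\begin{lemma}\label{l:green}
Suppose that $P$ has Green's operators.
\begin{enumerate}[(i)]
\item\label{g:1} Smooth solutions with past-compact or future-compact support vanish.
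The operators $G_\pm$ are unique and continuous, and they restrict to the Green's operators of any causally convex open subset.
\item\label{g:2} The map $G:\DD(M,S)\to\SOL(M)$ is onto and has kernel $P\DD(M,S)$.
\item\label{g:3} Let $\Sigma$ be a smooth spacelike Cauchy hypersurface and $\psi\in\SOL(M)$.
Then $\psi=Gf$ for some $f$ supported in any prescribed neighborhood of $\Sigma\cap\supp\psi$.
In particular, $\supp\psi\subset J(\Sigma\cap\supp\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\psi=0$ and let $J_-(x)\cap\supp\psi$ be compact.
Choose $\chi\in\DD(M)$ equal to $1$ near this set.
The support of $P(\chi\psi)$ misses $J_-(x)$, so $\chi\psi=G_+P(\chi\psi)$ vanishes at $x$ and hence $\psi(x)=0$.
The future-compact case is the same.
Uniqueness and the statement on restrictions follow, and continuity follows from the closed graph theorem.
If $Gf=0$, then $G_+f=G_-f$ has compact support and $f=PG_+f$.
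For \eqref{g:3} let $\chi(t)$ be $0$ for $t\le-\delta$ and $1$ for $t\ge\delta$, and put $f:=P(\chi\psi)$.
By \eqref{g:1}, $G_+f=\chi\psi$ and $G_-f=(\chi-1)\psi$.
Now take $\delta$ small.
\end{proof}

\subsection{Natural operators}

Let $\GHS$ be the category of $m$-dimensional oriented globally hyperbolic spacetimes with a spin structure.
A morphism is an isometric embedding which preserves orientation and time-orientation and has causally convex open image, together with a lift to the spin structures.
Fix a finite-dimensional complex representation $V$ of $\Spin_0(1,m-1)$.
It defines a bundle $S_M$ over each spin spacetime $M$.

\begin{definition}
A \emph{natural operator} $P$ assigns to each spin spacetime $M$ a linear differential operator $P_M$ on $S_M$, of bounded order, such that the following holds.
In any chart and with respect to any local section of the spin structure, the coefficients of $P_M$ are universal smooth functions of a finite jet of the corresponding orthonormal frame.
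We call $P$ \emph{Green-hyperbolic} if $P_M$ has Green's operators for each $M$ in $\GHS$.
\end{definition}

All operators built from covariant derivatives, curvature and equivariant algebraic operations are natural.
If $P$ is Green-hyperbolic, a morphism $M_1\to M_2$ induces the \emph{extension map} $\SOL(M_1)\to\SOL(M_2)$, $G_{M_1}f\mapsto G_{M_2}f$.
By Lemma~\ref{l:green} it is well-defined and extends solutions as solutions.
It is bijective if the image of $M_1$ contains a Cauchy hypersurface of $M_2$, because then every Cauchy hypersurface of $M_1$ is one of $M_2$.

\subsection{Covariant forms}

\begin{definition}\label{d:form}
A \emph{covariant form} for a natural Green-hyperbolic operator is a family of Hermitian forms $(\cdot\,,\cdot)$ on the spaces $\SOL(M)$, $M$ in $\GHS$, such that
\begin{itemize}
\item[(H$_1$)] the extension maps preserve the forms;
\item[(H$_2$)] $(Gf,Gg)=0$ if $f$ and $g$ have causally disjoint supports;
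\item[(H$_3$)] $(Gf,Gg)$ is separately continuous in $f,g\in\DD(M,S_M)$.
\end{itemize}
\end{definition}

\begin{rem}\label{r:fields}
These axioms are forced on us.
Let $\Psi$ be a locally covariant field which is a distribution with values in C$^*$-algebras, satisfies $\Psi(Pf)=0$, and has scalar anticommutators $\{\Psi(f),\Psi(g)^*\}$ vanishing for causally disjoint supports.
Then $(Gf,Gg)\cdot1:=\{\Psi(f),\Psi(g)^*\}$ defines a positive semi-definite covariant form.
It is definite if and only if $\Psi$ obeys no further linear constraint, that is, $\Psi(f)=0$ only for $f\in P\DD(M,S_M)$.
Real fields are included by complexifying the bundle.
\end{rem}

\begin{ex}[Canonical form]\label{ex:can}
Let $P$ be formally self-adjoint for an invariant non-degenerate Hermitian form $\<\cdot\,,\cdot\>$ on $V$.
By \cite[Lemma~3.3]{BG},
$$
(Gf,Gg):=i\int_M\<Gf,g\>\dV
$$
is Hermitian.
It is a non-degenerate covariant form, which we call the \emph{canonical form}.
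The sign is chosen so that the formula is positive for $i\partial_t$.
If $P$ has order one, insert $g=P(\chi\psi)$ as in the proof of Lemma~\ref{l:green} and let $\delta\to0$.
This gives $(\phi,\psi)=\int_\Sigma\<i\sigma_P(\mathfrak n^\flat)\phi,\psi\>\,\mathrm{dA}$, where $\mathfrak n$ is the future unit normal.
This is the product used in \cite{BG}, and definite type means that its integrand is always positive definite.
\end{ex}

\begin{ex}[Dirac systems]\label{ex:dirac}
Let $D$ be the classical Dirac operator, with the sign which makes it of definite type.
A \emph{Dirac system} is an operator
$$
\D=(D-\mu_1)\oplus\cdots\oplus(D-\mu_n),\qquad n\ge0,\quad\mu_j\in\R,
$$
together with its canonical form.
On Minkowski space this form is the $L^2$-product of the Cauchy data.
\end{ex}

\begin{ex}
Let $P=D^2-\mu^2$ with $\mu>0$.
Its solutions are the sums of solutions of $D-\mu$ and of $D+\mu$.
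Partial fractions show that the canonical form is indefinite, whereas $i\int_M\<DGf,g\>\dV$ is a positive definite covariant form.
So the failure of the canonical form does not by itself prevent fermionic quantization.
\end{ex}

\section{Fields on Minkowski space}\label{s:flat}

In this section and the next, $P$ is a natural Green-hyperbolic operator with a covariant form which is \emph{positive semi-definite on Minkowski space} $\MM$.
We write $\HH$ for the Hilbert space obtained from $\SOL(\MM)$ by dividing out the null vectors and completing.

\subsection{Propagators}

We identify a polynomial $Z(p)$ on $\C^m$ with the constant coefficient operator which multiplies $e^{i\<p,x\>}$ by $Z(p)$.
Put
$$
s(p):=-\<p,p\>=(p^0)^2-\bp^2,\qquad X_\lambda:=\{p\in\C^m\setminus\{0\}\mid s(p)=\lambda\},
$$
and $\hat f(p):=\int e^{-i\<p,x\>}f(x)\,dx$.
The representation $V$ extends holomorphically to $\Gamma:=\Spin(m,\C)$.
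We write $\Lambda\mapsto\bar\Lambda$ for the conjugation of $\Gamma$ which fixes $\Spin_0(1,m-1)$.
The facts we need about the quadrics $X_\lambda$ are collected in Appendix~\ref{s:app}.

On $\MM$ the operator $P$ is a $\Gamma$-equivariant polynomial, so $\det P=d(s)$ for a polynomial $d$ in one variable.
We have $d\neq0$, since otherwise $P(p)$ would annihilate a nonzero polynomial vector and $P$ would not be injective on $\DD(\MM,V)$.
For any matrix function $Z=Z_0/e(s)$ with polynomials $Z_0$ and $e\ne0$ we define
$$
\Delta[Z]f(x):=(2\pi)^{1-m}\int_{\R^{m-1}}\sum\Res_{p^0}\big(e^{i\<p,x\>}Z(p)\hat f(p)\big)\,d\bp .
$$
The poles lie in a strip $|\operatorname{Im}p^0|<c$, on which $\hat f$ decays rapidly.
If the roots of $e$ are simple and nonnegative, then
\begin{equation}\label{eq:simple}
\Delta[Z]f(x)=\int e^{i\<p,x\>}\frac{Z_0(p)\hat f(p)}{e'(s(p))}\,d\nu(p),
\qquad d\nu:=(2\pi)^{1-m}\frac{d\bp}{2p^0}.
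\end{equation}
Here the signed measure $d\nu$ lives on the real zeros of $e(s)$.

\begin{lemma}\label{l:prop}
\begin{enumerate}[(i)]
\item\label{p:1} We have $iG=\Delta[P^{-1}]$, and likewise with $e(s)$ in place of $P$.
\item\label{p:2} $\Delta[Z]f(0)=0$ holds for all $f$ if and only if $Z$ is a polynomial.
\item\label{p:3} A distribution which is supported in $J(0)$ and vanishes on $e(s)\DD(\MM,V)$ is of the form $f\mapsto\Delta[Z_0/e(s)]f(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a constant, $e(s)$ is a product of wave operators.
So its Cauchy problem with data $\partial_t^jw|_{t=0}$, $j<2\deg e$, is well-posed.
Its Green's operators are the Fourier integrals of $\hat f/e(s)$ over $\operatorname{Im}p^0=\pm c$, and the residue theorem gives \eqref{p:1} for $e(s)$.
The Green's operators of $P$ are those of $d(s)$ composed with the adjugate of $P$.
This proves \eqref{p:1}.

For \eqref{p:2} divide $Z_0$ by $e(s)$ as a polynomial in $p^0$.
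Only the remainder contributes to $\Delta[Z]f(0)$.
It acts as a differential operator on the Cauchy data of $\Delta[1/e(s)]f$, and these are arbitrary.

By Lemma~\ref{l:green}~\eqref{g:2}, a distribution as in \eqref{p:3} depends only on the Cauchy data of $w=\Delta[1/e(s)]f$.
It does so continuously, since we may take $f=-ie(s)(\chi w)$.
By Lemma~\ref{l:green}~\eqref{g:3} it vanishes if the data vanish near the origin.
Hence it is a finite linear combination of their derivatives at the origin.
\end{proof}

\subsection{The mass spectrum}

The next statement is a K\"all\'en-Lehmann representation for the form.

\begin{prop}\label{p:KL}
There is a monic polynomial $q$ with simple nonnegative roots, and a polynomial family of sesquilinear forms $R_p$ on $V$, parametrized by $X:=\bigcup_{q(\lambda)=0}X_\lambda$, such that
\begin{equation}\label{eq:KL}
(Gf,Gg)=\int_{X\cap\R^m}R_p\big(\hat f(p),\hat g(p)\big)\,d\nu(p).
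\end{equation}
The form $p^0R_p$ is positive semi-definite for real $p\in X$.
For all $p\in X$, $\Lambda\in\Gamma$ and $a,a'\in V$ we have
\begin{equation}\label{eq:Rcov}
R_{\Lambda p}(\Lambda a,\bar\Lambda a')=R_p(a,a'),\qquad R_p(P(p)a,a')=0.
\end{equation}
\end{prop}

\begin{proof}
By (H$_1$) the form is Poincar\'e invariant.
By (H$_3$) and the kernel theorem it is therefore given by convolution with a matrix-valued distribution.
This distribution is supported in $J(0)$ by (H$_2$), and it vanishes on $d(s)\DD\subset P\DD$.
Lemma~\ref{l:prop}~\eqref{p:3} yields
\begin{equation}\label{eq:res}
(Gf,Gg)=(2\pi)^{1-m}\int\sum\Res_{p^0}\frac{Q_p(\hat f(p),\hat g(\bar p))}{q(s(p))}\,d\bp
\end{equation}
with a polynomial family of forms $Q_p$ and a monic polynomial $q$.
We cancel all common factors $s-\lambda$, so that $Q$ does not vanish identically on $X_\lambda$ for any root $\lambda$ of $q$.
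By Lemma~\ref{l:prop}~\eqref{p:2}, the left side of \eqref{eq:res} determines $Q$ modulo $q(s)$.
Hence $Q$ satisfies \eqref{eq:Rcov} on $X$, first for real $\Lambda$ and then for all $\Lambda$ by analytic continuation.
Since $\Gamma$ is transitive on each $X_\lambda$, we have $Q_p\ne0$ for all $p\in X$.

Fix a real $\bp$.
On $V$-valued polynomials in one variable consider the form
$$
[F,F']:=\sum\Res_z\frac{Q_{(z,\bp)}(F(z),F'(\bar z))}{q(z^2-\bp^2)} .
$$
It is positive semi-definite.
To see this, insert $f=g=f_1(t)f_2(\mathbf x)$ in \eqref{eq:res}, let $|\hat f_2|^2$ concentrate at $\bp$, and note that $\hat f_1$ can have arbitrary finite jets at the poles.
The quotient by the null space is finite-dimensional, and multiplication by $z$ is self-adjoint on it.
So there is a polynomial $r$ with simple real roots such that $[rF,F']=0$ for all $F,F'$.
This means that $r(z)Q_{(z,\bp)}/q(z^2-\bp^2)$ has no poles.
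Therefore every zero $z$ of $q(z^2-\bp^2)$ with $(z,\bp)\neq0$ is real and simple.

Taking $\bp=0$ shows that the roots of $q$ are nonnegative, and taking $\bp\ne0$ shows that they are simple.
Put $R:=Q/q'(\lambda)$ on $X_\lambda$.
Then \eqref{eq:res} becomes \eqref{eq:KL}, and positivity of $[\cdot\,,\cdot]$ gives that of $p^0R_p$.
\end{proof}

For $p\in X$ we put
$$
N_p:=\{a\in V\mid R_p(a,\cdot)=0\},\qquad E_p:=V/N_p .
$$
By \eqref{eq:Rcov} we have $N_{\Lambda p}=\Lambda N_p$, so $E_p$ is a module over the stabilizer $\Gamma_p$.
For real $p$ the form $p^0R_p$ is a scalar product on $E_p$ which is invariant under the real stabilizer.
This module is the spin of the field at mass $\sqrt{s(p)}$.

\begin{ex}\label{ex:Rcan}
Let $P$ be formally self-adjoint, and suppose that $A:=q(s)P^{-1}$ is a polynomial for some $q$ with simple nonnegative roots.
By \eqref{eq:simple}, the canonical form is given by \eqref{eq:KL} with $R_p(a,a')=\<A(p)a,a'\>/q'(s(p))$.
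By Lemma~\ref{l:lift}~\eqref{a:1}, $E_p=\coker P(p)$.
This applies to Dirac systems because $(D-\mu)^{-1}=(D+\mu)/(s-\mu^2)$.
\end{ex}

\subsection{Light cone coordinates}

Write points of $\MM$ as $(t,x^1,y)$ with $y\in\R^{m-2}$ and put $u:=t-x^1$, $v:=t+x^1$.
The metric is $-du\,dv+dy^2$.
We give $p$ the coordinates $(k,\omega,\xi)$ defined by $\<p,x\>=-kv-\omega u+\xi\cdot y$.
Then $p^0=k+\omega$ and $s=4k\omega-\xi^2$, where $\xi^2=\xi\cdot\xi$ is complex bilinear.
The boosts $b_l=\exp(\log l\cdot\bb)$, $l>0$, and the null rotations $n_\kappa$, $\kappa\in\C^{m-2}$, are the subgroups of $\Gamma$ acting by
$$
b_l(k,\omega,\xi)=(lk,\omega/l,\xi),\qquad
n_\kappa(k,\omega,\xi)=\big(k,\ \omega+\tfrac12\kappa\cdot\xi+\tfrac14k\kappa^2,\ \xi+k\kappa\big).
$$
On $V$ the operator $n_\kappa$ is polynomial in $\kappa$, and $\bb$ is diagonalizable with eigenvalues in $\frac12\Z$.
The integer and the non-integer eigenvalues give a splitting $V=V_{\rm even}\oplus V_{\rm odd}$.
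It is $\Gamma$-invariant because $\exp(2\pi i\bb)=-1$ is central.

For a given root $\lambda$ of $q$ and $k\ne0$ we write
$$
p(k,\kappa):=\Big(k,\frac{\lambda+\kappa^2}{4k},\kappa\Big)\in X_\lambda,\qquad p_*:=p(1,0).
$$
Thus $p(k,\kappa)=b_kn_\kappa p_*$ for $k>0$.
We also put $\varpi(s):=q(s)/\big(q'(\lambda)(s-\lambda)\big)$.
This polynomial is $1$ on $X_\lambda$ and $0$ on the rest of $X$.

The following is the classical spin-statistics argument, compare \cite[Ch.~4]{SW}.

\begin{lemma}\label{l:even}
We have $V_{\rm even}\subset N_p$ for all $p\in X$.
\end{lemma}

\begin{proof}
The element $\Lambda=\exp(i\pi\bb)$ maps $p_*$ to $-p_*$, and it agrees with $\bar\Lambda=\Lambda^{-1}$ on $V_{\rm even}$.
For $a\in V_{\rm even}$ we get $R_{-p_*}(\Lambda a,\Lambda a)=R_{p_*}(a,a)$.
The left side is nonpositive and the right side is nonnegative.
Hence $a\in N_{p_*}$, and transitivity gives the claim.
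\end{proof}

\section{Perturbations of the metric}\label{s:pert}

So far only Minkowski space has been used, and any half-integer spin is still possible.
We now use that $P$ is Green-hyperbolic on nearby curved spacetimes.

\subsection{A family of spacetimes}

For a smooth real function $h$ let $\MM_h$ be $\R^m$ with the metric
$$
-du\,(dv-h\,du)+dy^2 .
$$
We trivialize its spin structure by the orthonormal frame obtained from the standard one by applying $\id+h\,du\otimes\partial_v$.
Then $P_h:=P_{\MM_h}$ acts on $V$-valued functions.

If $h\ge0$, every future-directed causal vector of $\MM_h$ is one of $\MM$.
In this case $\MM_h$ is globally hyperbolic with Cauchy hypersurfaces $\{t=\mathrm{const}\}$, and causally convex subsets of $\MM$ are causally convex in $\MM_h$.
Let $G^h_\pm$ be the Green's operators of $P_h$.
We have not assumed anything about their dependence on $h$.
The bound we need comes from naturality, by the device used in the proof of Peetre's theorem \cite{Pe}.

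\begin{lemma}\label{l:uniform}
There are an open double cone $O\subset\{|t|<1\}$ centered at the origin and an integer $n$ such that
$$
\sup_O|G^h_\pm f|\le2^n\|f\|_{C^n}
$$
for all $f\in\DD(O,V)$ and all $h\in\DD(O)$ with $h\ge0$ and $\|h\|_{C^n}\le2^{-n}$.
\end{lemma}

\begin{proof}
Suppose not.
Choose pairwise disjoint small open double cones $O_1,O_2,\dots$ in a fixed compact set.
By translation invariance, the estimate with index $n$ fails on $O_n$ for some $h_n$ and $f_n$.
The series $h:=\sum h_n$ converges in every $C^r$-norm, so $h$ is smooth and nonnegative.
The set $O_n$ is causally convex in $\MM_h$ and in $\MM_{h_n}$, and the two metrics agree on it.
Hence $G_\pm^hf_n=G^{h_n}_\pm f_n$ on $O_n$.
For large $n$ this contradicts the continuity of $G^h_\pm$.
\end{proof}

\subsection{The scattering operator}

From now on let $h\in\DD(O)$ and $h\ge0$, unless stated otherwise.
Given $\psi\in\SOL(\MM)$, take the element of $\SOL(\MM_h)$ which agrees with $\psi$ for $t<-1$.
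Let $U_h\psi\in\SOL(\MM)$ be the solution which agrees with that element for $t>1$.
This is the relative Cauchy evolution of \cite{BFV}.
It is composed of bijective extension maps and their inverses, so by (H$_1$) it induces a unitary operator on $\HH$.
Put
$$
\dot P_h:=\frac{d}{d\epsilon}\Big|_{\epsilon=0}P_{\epsilon h},\qquad L_h:=-G\dot P_h:\SOL(\MM)\to\SOL(\MM).
$$

\begin{lemma}\label{l:deriv}
The operator $L_h$ is skew-symmetric.
For $\psi\in\SOL(\MM)$, the quotient $(U_{\epsilon h}\psi-\psi)/\epsilon$ converges weakly in $\HH$ to $L_h\psi$ as $\epsilon\searrow0$.
\end{lemma}

\begin{proof}
The coefficients of $K_\epsilon:=P_{\epsilon h}-P$ are supported in $\supp h$, and $K_\epsilon=\epsilon\dot P_h+\mathrm O(\epsilon^2)$ in every $C^r$-norm of the coefficients.
The sections $\psi_\epsilon^\pm:=\psi-G^{\epsilon h}_\pm K_\epsilon\psi$ are annihilated by $P_{\epsilon h}$ and agree with $\psi$ for $\pm t<-1$.
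Lemma~\ref{l:green}~\eqref{g:1} gives $\psi^\pm_\epsilon=\psi-G_\pm K_\epsilon\psi_\epsilon^\pm$, and hence
$$
U_{\epsilon h}^{\pm1}\psi=\psi\mp GK_\epsilon\psi^\pm_\epsilon .
$$
By Lemma~\ref{l:uniform}, $\psi^\pm_\epsilon=\psi+\mathrm O(\epsilon)$ uniformly on $O$.
For fixed $\psi'\in\SOL(\MM)$, formula \eqref{eq:KL} shows that $(Gf,\psi')$ is the integral of $f$ against a smooth function.
Moving $K_\epsilon$ onto this function we obtain
\begin{equation}\label{eq:expand}
(U_{\epsilon h}^{\pm1}\psi-\psi,\psi')=\pm\epsilon(L_h\psi,\psi')+\mathrm O(\epsilon^2).
\end{equation}
Since $(U_{\epsilon h}^{-1}\psi,\psi')=(\psi,U_{\epsilon h}\psi')$, the operator $L_h$ is skew-symmetric.
Therefore
$$
\|U_{\epsilon h}\psi-\psi\|^2=-2\Re(U_{\epsilon h}\psi-\psi,\psi)=\mathrm O(\epsilon^2).
$$
So the quotients are bounded in $\HH$, and by \eqref{eq:expand} they converge when paired with a dense subspace.
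\end{proof}

Being skew-symmetric, $L_h$ preserves null vectors and acts on the image of $\SOL(\MM)$ in $\HH$.
Let $\HH_+$ and $\HH_-$ be the closures in $\HH$ of the sets of all $Gf$ with $f$ supported in $\{t<-1,\,v>0\}$ and in $\{t>1,\,v<0\}$, respectively.

\begin{lemma}\label{l:ineq}
Let $\psi\in\SOL(\MM)$ and suppose that $\psi=\psi_++\psi_-$ in $\HH$ with $\psi_\pm\in\HH_\pm$.
Then $\Re(L_h\psi,\psi_-)\le0$.
\end{lemma}

\begin{proof}
Let $\epsilon\ge0$.
Both $t$ and $v$ are nondecreasing along future-directed causal curves of $\MM_{\epsilon h}$, so the two regions above are causally disjoint there.
If $f$ is supported in the first and $g$ in the second, then (H$_1$) and (H$_2$) give $(U_{\epsilon h}Gf,Gg)=(G^{\epsilon h}f,G^{\epsilon h}g)=0$.
Thus both $\HH_+$ and $U_{\epsilon h}\HH_+$ are orthogonal to $\HH_-$.
By the Cauchy-Schwarz inequality,
$$
\Re(U_{\epsilon h}\psi-\psi,\psi_-)=\Re(U_{\epsilon h}\psi_-,\psi_-)-\|\psi_-\|^2\le0 .
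$$
Divide by $\epsilon$ and apply Lemma~\ref{l:deriv}.
\end{proof}

\subsection{The form factor}

We fix a root $\lambda$ of $q$ and compute $L_h$ in momentum space.

\begin{lemma}\label{l:tau}
There is a polynomial family of sesquilinear forms $\tau_{p,p'}$ on $V$, for $p,p'\in X_\lambda$, with the following properties.
\begin{enumerate}[(i)]
\item\label{t:1} If $\hat f$ and $\hat g$ vanish on $X\setminus X_\lambda$, then
$$
(L_hGf,Gg)=i\int h(x)\iint e^{i\<p-p',x\>}\tau_{p,p'}\big(\hat f(p),\hat g(p')\big)\,d\nu(p)\,d\nu(p')\,dx .
$$
\item\label{t:2} $\tau_{\Lambda p,\Lambda p'}(\Lambda a,\Lambda a')=l^2\tau_{p,p'}(a,a')$ for $\Lambda=b_ln_\kappa$ with $l>0$ and $\kappa$ real.
\item\label{t:3} $\tau_{p_*,p_*}=4R_{p_*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By naturality, $\dot P_h$ is a finite sum $\sum c_{\alpha\beta}(\partial^\beta h)\partial^\alpha$ with constant matrices $c_{\alpha\beta}$.
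This expression makes sense for all smooth complex $h$.
Define the polynomial $T(p,p')$ by
$$
\dot P_h(e^{i\<p,x\>}a)=e^{i\<p',x\>}T(p,p')a\qquad\text{for }h=e^{i\<p'-p,x\>}.
$$
Integration by parts, Lemma~\ref{l:prop}~\eqref{p:1} and \eqref{eq:KL} give
\begin{equation}\label{eq:L}
(L_hGf,Gg)=i\int h(x)\int e^{-i\<p',x\>}R_{p'}\big(\Delta[T(\cdot,p')P^{-1}]f(x),\hat g(p')\big)\,d\nu(p')\,dx .
\end{equation}
Replace $f$ by $q(s)f$.
Then $Gq(s)f$ is a null vector, so the left side vanishes.
Since $h$ and $g$ are arbitrary, $\Delta[q(s)T(\cdot,p')P^{-1}]f(0)$ lies in $N_{p'}$ for all real $p'\in X_\lambda$.
By Lemma~\ref{l:prop}~\eqref{p:2},
$$
\tau_{p,p'}(a,a'):=\frac{q(s(p))}{q'(\lambda)}\,R_{p'}\big(T(p,p')P(p)^{-1}a,a'\big)
$$
is a polynomial in $p\in\C^m$ for these $p'$.
Division with remainder by $d(s)$ is a linear operation, and the real points are Zariski dense in $X_\lambda$.
So $\tau$ is polynomial on all of $\C^m\times X_\lambda$.
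Now \eqref{t:1} follows from \eqref{eq:L} and \eqref{eq:simple}.

The map $\Lambda$ in \eqref{t:2} is an isomorphism from $\MM_h$ to $\MM_{h'}$ with $h'=l^{-2}h\circ\Lambda^{-1}$.
In our trivializations it acts on sections by $f\mapsto\Lambda f\circ\Lambda^{-1}$.
Hence $T(\Lambda p,\Lambda p')=l^2\Lambda T(p,p')\Lambda^{-1}$, which implies \eqref{t:2}.

If $h=H'(u)$, then $(u,v-H(u),y)$ are Minkowski coordinates on $\MM_h$ in which our frame is the standard one.
Hence $\dot P_h=[P,H\partial_v]$.
For $p$ and $p'$ which differ only in the coordinate $\omega$ this says
$$
T(p,p')=k\,\frac{P(p)-P(p')}{\omega-\omega'} .
$$
Take $p'=p_*$, so that $k=1$ and $s(p)-\lambda=4(\omega-\omega')$.
The second identity in \eqref{eq:Rcov} gives $\tau_{p,p_*}=4\varpi(s(p))R_{p_*}$, and \eqref{t:3} follows.
\end{proof}

We shall apply Lemma~\ref{l:ineq} to solutions which can be cut along the null hyperplane $\{v=0\}$.
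Let $\KK$ be the space of smooth scalar solutions of the Klein-Gordon equation $(s-\lambda)w=0$ with spacelike compact support.
Let $\Theta$ be the Heaviside function.

\begin{lemma}\label{l:w}
For every $N\ge1$ and $\phi\in\DD(\R^{m-2})$ there is a $w\in\KK$ such that $w=v^N\phi(y)/N!+\mathrm O(v^{N+1})$ along $\{v=0,\,|t|<3\}$.
\end{lemma}

\begin{proof}
We have $s=-4\partial_u\partial_v+\partial_y\cdot\partial_y$, so
$$
\sum_{j\ge0}\frac{u^jv^{N+j}}{4^j\,j!\,(N+j)!}\,(\partial_y\cdot\partial_y-\lambda)^j\phi
$$
is a formal solution.
By Borel's lemma it is the Taylor series of some $w_1\in\DD(\MM)$ along $\{v=0,\,|t|<5\}$.
Choose $\chi\in\DD((-5,5))$ equal to $1$ on $[-4,4]$.
Then $r_\pm:=\chi(t)\Theta(\pm v)(s-\lambda)w_1$ are smooth.
Let $G^\lambda_\pm$ be the Green's operators of $s-\lambda$.
The function $G^\lambda_\pm r_\pm$ is supported in $\{\pm v\ge0\}$, so it vanishes to infinite order on $\{v=0\}$.
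The function $w_1-G_+^\lambda r_+-G^\lambda_-r_-$ solves the equation for $|t|<4$.
Let $w$ be the solution with the same Cauchy data at $t=0$.
\end{proof}

\begin{prop}\label{p:const}
For all $a\in V_{\rm odd}$ and $\kappa,\kappa'\in\C^{m-2}$ we have
$$
\tau_{p(1,\kappa),p(1,\kappa')}(n_\kappa a,n_{\bar\kappa'}a)=4R_{p_*}(a,a).
$$
\end{prop}

\begin{proof}
The left side is a polynomial in $(\kappa,\kappa')$.
By Lemma~\ref{l:tau}~\eqref{t:2} it has the form $F(\kappa-\kappa')$, and by \eqref{t:3} the right side is $F(0)$.
We have to show that $F$ is constant.

\emph{Step 1: Reduction to a scalar field.}
For an integer $N$ and real arguments put
\begin{align*}
c(k,\kappa)&:=k^{N-1/2}\,b_kn_\kappa a,\\
\ft(k,\kappa;k',\kappa')&:=\tau_{p(k,\kappa),p(k',\kappa')}\big(c(k,\kappa),c(k',\kappa')\big).
\end{align*}
Since $a\in V_{\rm odd}$, only integer powers of $k$ and $k'$ occur.
We fix $N\ge1$ so large that $c$ and $\ft$ are polynomials, and we regard $c$ as a polynomial in $p=(k,\omega,\kappa)$.
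By Lemma~\ref{l:tau}~\eqref{t:2}, $\ft$ is homogeneous of degree $2N+1$ in $(k,k')$.
Moreover, $\ft(1,\kappa;1,\kappa')=F(\kappa-\kappa')$.

Any $w\in\KK$ can be written as $w=\int_{X_\lambda\cap\R^m}e^{i\<p,x\>}\hat f_0\,d\nu$ with $f_0\in\DD(\MM)$.
Let $Iw\in\HH$ be the class of $Gf$, where $\hat f=\varpi(s)\,c\,\hat f_0$.
By \eqref{eq:Rcov} we have $R_p(c(p),c(p))=k^{2N-1}R_{p_*}(a,a)$ for real $p\in X_\lambda$ with $k>0$.
Both sides are polynomials, so this holds for all real $p\in X_\lambda$.
Since $|k|\le|p^0|$ there, Plancherel's theorem gives
$$
\|Iw\|^2=R_{p_*}(a,a)\int k^{2N-1}|\hat f_0|^2\,d\nu
\le C\big(\|w|_{t=0}\|_{H^N}^2+\|\partial_tw|_{t=0}\|^2_{H^{N-1}}\big).
$$
So $I$ is well-defined and extends continuously to the space $\KK^N$ of solutions with Cauchy data in $H^N\times H^{N-1}$.
The norms of the Cauchy data at different times are equivalent.
By Lemma~\ref{l:tau}~\eqref{t:1} and skew-symmetry,
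\begin{equation}\label{eq:bidiff}
2\Re(L_hIw,Iw')=i\int h\,\big(\ft(w,w')-\ft(w',w)\big)\,dx
\end{equation}
for $w,w'\in\KK$.
Here $\ft(w,w')$ is the bidifferential expression in which $(k,\kappa)$ acts on $w$ as $(i\partial_v,-i\partial_y)$ and $(k',\kappa')$ acts on $\overline{w'}$ as $(-i\partial_v,i\partial_y)$.
By continuity, \eqref{eq:bidiff} holds for $w\in\KK$ and $w'\in\KK^N$, with derivatives taken in the sense of distributions.

\emph{Step 2: Cutting a solution.}
Take $w$ from Lemma~\ref{l:w}.
It vanishes to order $N$ on $\{v=0,\,|t|<3\}$.
Hence $\Theta(\pm v)w$ solve the Klein-Gordon equation for $|t|<3$ and extend to solutions $w_\pm\in\KK^N$ with $w=w_++w_-$.
The Cauchy data of $w_+$ at $t=-2$ are supported in $\{v\ge0\}$.
By translation and mollification they are limits of smooth data with compact support in $\{v>0\}$.
Lemma~\ref{l:green}~\eqref{g:3} for $s-\lambda$ now shows that $Iw_+\in\HH_+$.
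In the same way, the data at $t=2$ show that $Iw_-\in\HH_-$.
From Lemma~\ref{l:ineq}, formula \eqref{eq:bidiff} and $w_-=w-w_+$ we get
\begin{equation}\label{eq:flux}
i\int h\,\big(\ft(w,\Theta(v)w)-\ft(\Theta(v)w,w)\big)\,dx\ge0 .
\end{equation}

\emph{Step 3: Evaluation.}
Let $f_j=\alpha_jv^N/N!+\mathrm O(v^{N+1})$, $j=1,2$, be smooth functions of $v$ and let $r+r'=2N+1$.
We claim that
\begin{equation}\label{eq:delta}
\partial_v^rf_1\cdot\partial_v^{r'}(\Theta f_2)-\partial_v^r(\Theta f_1)\cdot\partial_v^{r'}f_2=(-1)^{N-r}\alpha_1\alpha_2\,\delta(v).
\end{equation}
Both sides change sign when $(f_1,r)$ and $(f_2,r')$ are exchanged, so assume $r\le N$.
Then the left side equals $\partial_v^rf_1\cdot\sum_{j=N}^{r'-1}f_2^{(j)}(0)\,\delta^{(r'-1-j)}$.
The first factor vanishes to order $N-r=r'-1-N$.
So only the term $j=N$ survives, and it gives \eqref{eq:delta}.

A monomial $k^rk'^{r'}$ of $\ft$ comes with the factor $i^r(-i)^{r'}$, and $i^r(-i)^{r'}(-1)^{N-r}=-i$ for every $r$.
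Therefore \eqref{eq:flux} reads
$$
\int h\,\delta(v)\,F(-i\partial_y)|\phi|^2\,dx\ge0 .
$$
Since $h\ge0$ is arbitrary, $F(-i\partial_y)|\phi|^2\ge0$ at $y=0$.
But $|\phi|^2$ can have any real finite jet with value $1$ at $y=0$.
Hence all coefficients of $F$ of positive degree vanish.
\end{proof}

\subsection{The bound on the spin}

For $p\in X_\lambda$ the stabilizer $\Gamma_p$ is $\Spin(m-1,\C)$ if $\lambda\neq0$, and $\Spin(m-2,\C)\ltimes\C^{m-2}$ if $\lambda=0$.

\begin{definition}
A $\Gamma_p$-module has \emph{spin $\frac12$} if it is a sum of spinor or half-spinor modules of this spin group and, for $\lambda=0$, the factor $\C^{m-2}$ acts trivially.
\end{definition}

\begin{prop}\label{p:spin}
For every $p\in X$ the module $E_p$ has spin $\frac12$.
\end{prop}

\begin{proof}
By transitivity, each condition can be checked at any one point of $X_\lambda$.
If $\lambda=0$, the subgroup $\R^{m-2}$ of $\Gamma_{p_*}$ acts on $E_{p_*}$ both unitarily and unipotently.
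So it acts trivially, and so does $\C^{m-2}$.
If in addition $m=3$, the remaining group is $\{\pm1\}$ and Lemma~\ref{l:even} finishes the proof.

In all other cases there is a $\kappa\in\C^{m-2}\setminus\{0\}$ with $\kappa^2=-\lambda$.
The points $p_k:=(k,0,\kappa)$ lie in $X_\lambda$ for all $k\ge0$.
We have $p_k=p(k,\kappa)$ for $k>0$, while $p_0$ is fixed by the boosts.
Let $a_1\in V_{\rm odd}$ satisfy $\bb a_1=ja_1$ with $j\ge\frac32$, and put $a:=n_{-\kappa}a_1$.
Proposition~\ref{p:const} with $\kappa'=\bar\kappa$ and Lemma~\ref{l:tau}~\eqref{t:2} give
$$
4R_{p_*}(a,a)=\tau_{p_1,\bar p_1}(a_1,a_1)=k^{2j-2}\,\tau_{p_k,\bar p_k}(a_1,a_1)
$$
for all $k>0$.
Since $\tau$ is polynomial, the right side tends to $0$ as $k\to0$.
Hence $a\in N_{p_*}$.
Applying $b_kn_\kappa$ we find $a_1\in N_{p_k}$ for $k>0$, and by continuity $a_1\in N_{p_0}$.

Together with Lemma~\ref{l:even} this shows that the eigenvalues of $\bb$ on $E_{p_0}$ lie in $\{\frac12,-\frac12,-\frac32,\dots\}$.
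The rotation by $\pi$ in the $(x^1,y^1)$-plane reverses $\bb$ and maps $p_0$ to another point of the same kind.
So only $\pm\frac12$ occur.
Now $\bb$ belongs to the Lie algebra of the spin group in $\Gamma_{p_0}$, where it is $\pm i$ times the generator of the rotations in a non-degenerate plane.
Therefore each irreducible summand of $E_{p_0}$ has highest weight $(\frac12,\dots,\frac12,\pm\frac12)$.
\end{proof}

\section{Fermionic quantization}

\subsection{Comparison with Dirac fields}

We recall the modules which occur for Dirac operators.
For $p\in X_\lambda$ with $\lambda>0$, the modules $\coker(D(p)\mp\sqrt\lambda)$ are isomorphic to the two eigenspaces of $D(p)$.
They are irreducible, and every irreducible $\Gamma_p$-module of spin $\frac12$ is one of them.
For $p\in X_0$, the module $\coker D(p)$ is the full spinor module of $\Spin(m-2,\C)$.
It is irreducible for odd $m$ and the sum of the two half-spinor modules for even $m$.

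\begin{thm}\label{thm:semi}
Let $P$ be a natural Green-hyperbolic operator in dimension $m\ge3$ with a covariant form which is positive semi-definite on Minkowski space.

Then there are a Dirac system $\D$ and a Lorentz equivariant differential operator $B$ with constant coefficients such that
$$
(Gf,Gg)=(G_\D Bf,G_\D Bg)\qquad\text{for all }f,g\in\DD(\MM,V).
$$
\end{thm}

\begin{proof}
We mark the objects belonging to $\D$ with a prime, see Example~\ref{ex:Rcan}.
By Proposition~\ref{p:spin} we can choose $\D$, with each $\mu_j^2$ a root of $q$, so that for every root there is an injective $\Gamma_{p_*}$-homomorphism $\iota:E_{p_*}\to E'_{p_*}$.
Replacing $\iota$ by $\iota(\iota^*\iota)^{-1/2}$ makes it isometric.
It remains equivariant under the real stabilizer, and hence under its Zariski closure $\Gamma_{p_*}$.
So $\iota$ extends to a $\Gamma$-equivariant family $\iota_p:E_p\to E'_p=\coker\D(p)$, $p\in X$.

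If $p=\Lambda p_*$ is real, then also $p=\bar\Lambda p_*$, and \eqref{eq:Rcov} shows that $\iota_p$ carries $R_p$ to $R'_p$.
By Lemma~\ref{l:lift}~\eqref{a:3} the family $\iota_p$ is induced by an equivariant polynomial $B$.
The claim follows from \eqref{eq:KL}.
\end{proof}

Thus any field as in Remark~\ref{r:fields} has, on Minkowski space, the anticommutator $\{\Psi(f),\Psi(g)^*\}$ of a linear combination of derivatives of finitely many Dirac fields.

\subsection{The functor}

\begin{definition}
A natural Green-hyperbolic operator $P$ with a covariant form is \emph{equivalent on Minkowski space} to a Dirac system $\D$ if there are Lorentz equivariant differential operators $Y$ and $Y'$ with constant coefficients such that
\begin{enumerate}[(i)]
\item on every open subset of $\MM$, they give mutually inverse maps $Y:\ker P\to\ker\D$ and $Y':\ker\D\to\ker P$;
\item $Y$ preserves the forms on solutions with spacelike compact support in $\MM$.
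\end{enumerate}
\end{definition}

Let $\CAR$ be the functor which assigns to a pre-Hilbert space its $\Z_2$-graded C$^*$-algebra of canonical anti-commutation relations, see \cite[App.~A.1]{BG}.

\begin{thm}\label{thm:main}
Let $P$ be a natural Green-hyperbolic operator of any order in dimension $m\ge3$, equipped with a covariant form.
Then the following are equivalent:
\begin{enumerate}[(a)]
\item\label{m:a} The form is positive definite on $\SOL(M)$ for every $M$ in $\GHS$.
\item\label{m:b} The form is positive definite on $\SOL(\MM)$.
\item\label{m:c} $P$ is equivalent on Minkowski space to a Dirac system.
\end{enumerate}
In this case $\Aferm:=\CAR\circ\SOL$ is a fermionic locally covariant quantum field theory on $\GHS$:
\begin{enumerate}[(i)]
\item\textbf{(Quantum causality)}
If two morphisms $M_1\to M$ and $M_2\to M$ have causally disjoint images, then the images of $\Aferm(M_1)$ and $\Aferm(M_2)$ super-commute in $\Aferm(M)$.
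\item\textbf{(Time slice axiom)}
A morphism whose image contains a Cauchy hypersurface induces an isomorphism of algebras.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly \eqref{m:a} implies \eqref{m:b}.

\emph{Proof that \eqref{m:b} implies \eqref{m:c}.}
For every $f$ the solution $Gq(s)f$ is a null vector and hence zero.
By Lemma~\ref{l:prop}, $q(s)P^{-1}$ is a polynomial.

Next we show that $N_p=\im P(p)$ for $p\in X$.
One inclusion is contained in \eqref{eq:Rcov}.
Conversely, let $p_1\in X_\lambda$ and $a\in N_{p_1}$.
Since $R_p$ has constant rank on $X_\lambda$, Cramer's rule gives a polynomial $c$ with $c(p_1)=a$ and $c(p)\in N_p$ on $X_\lambda$.
After multiplication by $\varpi(s)$ this holds on all of $X$.
Then $Gcf_0$ is a null vector for each scalar test function $f_0$, hence zero.
So $P^{-1}c$ is a polynomial and $a\in\im P(p_1)$.
Thus $E_p=\coker P(p)$.

Suppose that $m$ is even and $q(0)=0$.
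We claim that the two half-spinor modules occur equally often in $E_p$ for $p\in X_0$.
Let $\sigma$ be one of them, and let $V_\sigma\subset V$ be its isotypic component under the spin group of the $y$-variables.
The matrix $P(k,\omega,0)$ preserves $V_\sigma$.
Its determinant on $V_\sigma$ is boost invariant, so it is a nonzero polynomial in $k\omega$.
Its order of vanishing in $\omega$ at $(1,0,0)$ therefore equals its order of vanishing in $k$ at $(0,1,0)$.
Since $P^{-1}$ has at most simple poles, the Smith normal form shows that these orders are the dimensions of the $\sigma$-isotypic parts of $E_{(1,0,0)}$ and $E_{(0,1,0)}$.
The rotation by $\pi$ in the $(x^1,y^1)$-plane exchanges the two points and also the two half-spinor modules.
This proves the claim.

So in the proof of Theorem~\ref{thm:semi} we can choose $\D$ such that all $\iota_p$ are bijective.
By Lemma~\ref{l:lift}~\eqref{a:3}, now applied to $P$, the inverses are induced by an equivariant polynomial $B'$.
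By Lemma~\ref{l:lift}~\eqref{a:2} there are polynomials $Y,Y',Z,Z'$, necessarily equivariant, with
$$
BP=\D Y,\qquad B'\D=PY',\qquad B'B=\id+PZ,\qquad BB'=\id+\D Z' .
$$
It follows that $Y'Y=\id+ZP$ and $YY'=\id+Z'\D$.
Thus $Y$ and $Y'$ are mutually inverse on local solutions.
From $YP^{-1}=\D^{-1}B$ we get $YG=G_\D B$, so $Y$ preserves the forms by Theorem~\ref{thm:semi}.

\emph{Proof that \eqref{m:c} implies \eqref{m:a}.}
Write $M=\R\times\Sigma$.
In general $\Sigma$ has no flat metric, so we flatten one ball at a time and remove the part of the solution which lies over it.
Call a metric \emph{admissible} if it has the form $-\beta dt^2+g_t$ and agrees with the given metric outside a compact set.
The slices are Cauchy hypersurfaces for every admissible metric, and linear interpolation of metrics transports the spin structure.
Call an open set $U\subset\Sigma$ \emph{good} if, for every admissible metric, $(\psi,\psi)>0$ holds for each nonzero $\psi\in\SOL$ whose support meets some slice only over $U$.
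The empty set is good by Lemma~\ref{l:green}~\eqref{g:3}.

Let $U$ be good and let $W\Subset W'\Subset W''$ be concentric balls, relatively compact in a chart of $\Sigma$.
We show that $U\cup W$ is good.
This suffices, because the support of any $\psi\in\SOL(M)$ meets a slice in a compact set, which is covered by finitely many such balls $W$.

Let $g$ be admissible and let $\psi\ne0$ be a solution whose support meets a slice, say $\{t=0\}$, only over $U\cup W$.
Let $g_{\rm flat}$ be the Minkowski metric defined by $t$ and the chart.
For $\delta>0$ choose $\theta\in\DD((\frac\delta2,2\delta)\times W'')$ with $0\le\theta\le1$ and $\theta=1$ near $\{\delta\}\times\overline{W'}$.
Then $g':=(1-\theta)g+\theta g_{\rm flat}$ is admissible.
Let $\psi'$ be the solution for $g'$ which agrees with $\psi$ for $t<\frac\delta2$.
By (H$_1$), $(\psi',\psi')=(\psi,\psi)$.
Every causal vector of $g'$ is causal for $g$, or lies over $W''$ and is causal for $g_{\rm flat}$.
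So the speed of causal curves is locally bounded, uniformly in $\delta$.
We fix $\delta$ so small that the support of $\psi'$ meets $\{t=\delta\}$ only over $U\cup W$.

Let $\Omega$ be the intersection of the domain of dependence of $\{\delta\}\times W'$ with a thin slab around $\{t=\delta\}$.
It is a causally convex open subset both of $(M,g')$ and of $\MM$.
For real $\zeta\in\DD(W')$ let $\phi_\zeta$ be the solution of $\D\phi_\zeta=0$ on $\MM$ with Cauchy data $\zeta\, Y\psi'$ at $t=\delta$.
By Lemma~\ref{l:green}~\eqref{g:3}, $Y'\phi_\zeta$ is the extension of an element of $\SOL(\Omega)$.
Let $\psi_\zeta$ be the extension of this element to $(M,g')$.
By (H$_1$) and \eqref{m:c},
$$
(\psi_\zeta,\psi_{\zeta'})=\int_{\{\delta\}\times W'}\zeta\zeta'\,|Y\psi'|^2 .
$$
We use local uniqueness in the Cauchy problem for $\D$.
On the slice $\{t=\delta\}$ the support of $\psi_\zeta$ is contained in $\supp\zeta\cap\supp\psi'$.
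Moreover, $\psi_\zeta=\psi'$ near each point of the slice around which $\zeta=1$.

Choose $0\le\zeta\le1$ with $\zeta=1$ near $\overline W$, and choose $\zeta'=1$ near $\supp\zeta$.
The supports of $\psi'-\psi_{\zeta'}$ and $\psi_\zeta$ meet the slice in disjoint compact sets.
These have causally disjoint neighborhoods, so the two solutions are orthogonal by Lemma~\ref{l:green}~\eqref{g:3} and (H$_2$).
Hence $(\psi',\psi_\zeta)=\int\zeta|Y\psi'|^2$ and
$$
(\psi',\psi')=(\psi'-\psi_\zeta,\psi'-\psi_\zeta)+\int_{\{\delta\}\times W'}(2\zeta-\zeta^2)\,|Y\psi'|^2 .
$$
The support of $\psi'-\psi_\zeta$ meets the slice only over $U$.
Since $U$ is good, both terms on the right are nonnegative.
If both vanished, then $\psi'-\psi_\zeta=0$ and $\psi_\zeta=0$, contrary to $\psi'\ne0$.
So $U\cup W$ is good.

\emph{The axioms.}
By \eqref{m:a} and (H$_1$), $\SOL$ is a functor to pre-Hilbert spaces and isometric embeddings.
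By (H$_2$), causally disjoint regions give orthogonal subspaces, and these generate super-commuting subalgebras.
The time slice axiom holds because the corresponding extension map is bijective.
\end{proof}

For the canonical form the criterion is a finite computation with matrices.

\begin{cor}\label{c:test}
Let $P$ be a formally self-adjoint natural Green-hyperbolic operator of any order.
Its canonical form is positive definite on all objects of $\GHS$, and so defines a fermionic locally covariant quantum field theory, if and only if the following holds on Minkowski space.
There is a polynomial $q$ with simple nonnegative roots such that $A:=q(s)P^{-1}$ is a polynomial and, for each root $\lambda$,
$$
\pm\,q'(\lambda)\,\<A(\pm p_*)a,a\>\ge0\qquad\text{for all }a\in V .
$$
\end{cor}

\begin{proof}
Necessity follows from the first step in the proof that \eqref{m:b} implies \eqref{m:c}, together with Proposition~\ref{p:KL} and Example~\ref{ex:Rcan}.
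Conversely, the real points of $X_\lambda$ form the Lorentz orbits of $p_*$ and $-p_*$.
So the condition makes the canonical form semi-definite on $\SOL(\MM)$ by Example~\ref{ex:Rcan}.
Being non-degenerate, it is definite.
\end{proof}

\subsection{Examples}

\begin{ex}[Operators of higher order]
Let $L$ be a natural operator from spinors to a spinor-tensor bundle with an invariant non-degenerate Hermitian form.
Then
$$
P=\begin{pmatrix}D+L^*L&L^*\\L&\id\end{pmatrix}
=\begin{pmatrix}\id&L^*\\0&\id\end{pmatrix}\begin{pmatrix}D&0\\0&\id\end{pmatrix}\begin{pmatrix}\id&0\\L&\id\end{pmatrix}
$$
is Green-hyperbolic and its canonical form is positive definite.
So neither the order of $P$ nor the highest weights in $V$ are bounded in Theorem~\ref{thm:main}, and equivalence cannot be replaced by equality in \eqref{m:c}.
\end{ex}

Suppose that the conditions of Theorem~\ref{thm:main} hold, and let $p\ne0$.
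If $p\notin X$, then $P(p)$ is invertible.
If $p\in X$, then $\ker P(p)\cong E_p$ by Lemma~\ref{l:lift}~\eqref{a:1}.
So $\ker P(p)$ always has spin $\frac12$.
This necessary condition involves neither the form nor the curvature terms of $P$.

\begin{cor}
Let $P$ be a natural Green-hyperbolic operator which on Minkowski space agrees with a Buchdahl operator $B^{(\ell)}_{\mu_1,\mu_2,\mu_3}$, $\ell\ge2$, or with the Rarita-Schwinger operator in dimension $m\ge4$, as defined in \cite[Secs.~2.5 and 2.6]{BG}.
Then $P$ has no positive definite covariant form.
\end{cor}

\begin{proof}
The Buchdahl operator acts in dimension four on $(\Sigma_+\oplus\Sigma_-)\otimes\Sigma_+^{\odot(\ell-1)}$, where $\Sigma_\pm$ are the half-spinor modules.
It is the twisted Dirac operator plus a term of order zero, which equals $\mu_1$ on $\Sigma_+^{\odot\ell}$ and $\mu_3$ on $\Sigma_-\otimes\Sigma_+^{\odot(\ell-1)}$.
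Choose $p\ne0$ with $s(p)=\mu_1\mu_3$.
If $\mu_3\neq0$, then $a\mapsto a-\mu_3^{-1}D(p)a$ embeds $\Sigma_+^{\odot\ell}$ in $\ker P(p)$.
If $\mu_3=0$, then $\ker P(p)$ contains $(\ker D(p)\cap\Sigma_-)\otimes\Sigma_+^{\odot(\ell-1)}$.
For $\mu_1\mu_3\ne0$ this submodule is irreducible of dimension $\ell+1>2$.
For $\mu_1\mu_3=0$ the factor $\C^2$ of $\Gamma_p$ acts non-trivially on it.
In neither case does it have spin $\frac12$.

For the Rarita-Schwinger operator take $p=(1,0,0)$.
Then $\ker P(p)$ contains the kernel of Clifford multiplication on $\C^{m-2}\otimes\ker D(p)$, where $\C^{m-2}$ is spanned by the $y$-directions.
This module has a summand of highest weight $(\frac32,\frac12,\dots,\frac12)$.
\end{proof}

\begin{rem}
The equivalence in \eqref{m:c} is asserted on Minkowski space only; we do not claim that $P_M$ is equivalent to a first order operator for curved $M$.
The metrics of Section~\ref{s:pert} are in general not Einstein.
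So our results do not exclude theories which are defined only on Einstein spacetimes, such as the linearized supergravity studied in \cite{HS}.
\end{rem}

\appendix
\section{Polynomial matrices on quadrics}\label{s:app}

We use the following standard facts, valid for $m\ge3$.
The group $\Gamma$ acts transitively on each $X_\lambda$ by Witt's theorem.
The polynomial $s-\lambda$ is irreducible, so it divides every polynomial which vanishes on $X_\lambda$.
For $\lambda\ge0$, every nonempty open set of real points is Zariski dense in $X_\lambda$, and the real stabilizer of a real point $p$ is Zariski dense in $\Gamma_p$.
Finally, every regular function on a finite union of quadrics $X_\lambda$ is the restriction of a polynomial.
Indeed, their closures are disjoint affine varieties, and the cone $\{s=0\}$ is normal with vertex of codimension $m-1\ge2$.

\begin{lemma}\label{l:lift}
Let $q$ have simple roots and let $X$ be the union of the corresponding quadrics.
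Let $P$ be an equivariant polynomial with values in $\operatorname{End}(V)$ such that $\det P\neq0$ and $A:=q(s)P^{-1}$ is a polynomial.
\begin{enumerate}[(i)]
\item\label{a:1} For $p\in X$ we have $\ker A(p)=\im P(p)$ and $\im A(p)=\ker P(p)$.
\item\label{a:2} If $Z$ is a polynomial matrix with $\im Z(p)\subset\im P(p)$ for all $p\in X$, then $P^{-1}Z$ is a polynomial.
\item\label{a:3} Let $V_1$ be a finite-dimensional $\Gamma$-module.
Every equivariant family of linear maps $\iota_p:V_1\to\coker P(p)$, $p\in X$, is induced by an equivariant polynomial $B$ with values in $\operatorname{Hom}(V_1,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $X$ we have $AP=PA=0$.
Given $p\in X$, choose a directional derivative $\partial$ such that $\partial(q(s))=1$ at $p$.
Differentiating $PA=q(s)$ shows that $A(p)a=0$ implies $a=P(p)\,\partial A(p)\,a$.
This gives the first identity in \eqref{a:1}, and the second follows by counting dimensions.

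In \eqref{a:2}, the polynomial $AZ$ vanishes on $X$ and is therefore divisible by $q(s)$.

In \eqref{a:3}, the map $p\mapsto A(p)\iota_p\in\operatorname{Hom}(V_1,V)$ is equivariant on a finite union of orbits, hence regular.
Extend it to a polynomial $C$.
Then $PC$ vanishes on $X$, so $PC=q(s)B$ with a polynomial $B$, that is, $C=AB$.
By \eqref{a:1}, $B(p)$ induces $\iota_p$.
Averaging $B$ over a maximal compact subgroup of $\Gamma$ preserves this property and makes $B$ equivariant.
\end{proof}

\end{document}
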